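\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\w}{\widetilde}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}
\title[Integral cohomology of real toric spaces]{On the integral cohomology of real toric spaces via double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

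\begin{abstract}
Fan computed the integral cohomology of a real toric space over a PL sphere in terms of full subcomplexes of the sphere. We give a short proof of this theorem, which climbs a tower of double covers and uses neither shellings nor subdivisions. The proof applies to every complex that is Cohen--Macaulay over $\Zz/2$. It also yields Fan's formulas for the cup product in this generality, as Fan conjectured.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
The real points of a nonsingular complete toric variety form a closed manifold, called a \emph{real toric manifold}. These manifolds, the small covers of Davis and Januszkiewicz \cite{DJ91}, and the real topological toric manifolds of \cite{IFM13} all arise from one construction.

Let $K$ be a simplicial complex on $[m]=\{1,\dots,m\}$. For a pair of spaces $(X,A)$, put
\[(X,A)^K=\bigcup_{\sigma\in K}\{x\in X^m\mid x_i\in A\text{ for all }i\notin\sigma\}.\]
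The group $G=(\Zz/2)^m$ acts by sign changes on the \emph{real moment-angle complex} $\Rr\ZZ_K=(D^1,S^0)^K$, where $D^1=[-1,1]$. A surjective linear map $\Lambda:G\to(\Zz/2)^n$, viewed as a matrix, is a \emph{characteristic function} over $K$ if the columns indexed by each face of $K$ are linearly independent. Then $\ker\Lambda$ acts freely, and $M(K,\Lambda)=\Rr\ZZ_K/\ker\Lambda$ is called a \emph{real toric space}. In the examples above, $K$ is a PL sphere of dimension $n-1$.

The mod $2$ cohomology of $M(K,\Lambda)$ was found in \cite{DJ91} for Cohen--Macaulay $K$ of dimension $n-1$. When $2$ is invertible, the cohomology splits along characters into the reduced cohomology of certain full subcomplexes of $K$. This is due to Suciu and Trevisan (see \cite{Trev12}) and to Choi and Park \cite{CP17,CP20}. Franz \cite{Franz22} gave a multiplicative cochain model over any coefficient ring. For shellable $K$, Cai and Choi \cite{CC21} determined the integral cohomology groups, using the cochains of the same full subcomplexes with doubled differential.

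Fan \cite[Theorem 2.6]{Fan} proved a version of the Cai--Choi theorem for all PL spheres, described the cup product, and conjectured that these results hold for Cohen--Macaulay complexes over $\Zz/2$ \cite[Conjecture 2.14]{Fan}. Fan's proof, the only one known to us, first treats shellable complexes by induction on facets. It then subdivides a PL sphere until it is polytopal, by a theorem of Adiprasito and Izmestiev \cite{AI15}, and undoes the subdivisions in a double induction on relative complexes. This requires two variants of the five lemma and exact sequences of Artinian reductions.

In this paper we prove Fan's theorem, in the conjectured generality, without changing $K$ at all (Theorem \ref{thm:group}). Up to homotopy, $M(K,\Lambda)$ is the top of a tower of $n$ double covers over $(\Rr P^\infty,*)^K$. The cochains of the base, twisted by a sign character, can be read off directly. The Cohen--Macaulay property makes each cover surjective in mod $2$ cohomology, and an elementary observation (Lemma \ref{lem:key}) turns this into the integral statement. Apart from basic algebraic topology, the proof uses only that a homogeneous system of parameters in a Cohen--Macaulay ring is a regular sequence. The product formulas come out of the same calculation (Theorem \ref{thm:ring}).

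Several ingredients are borrowed. The complexes and maps in the statements are those of \cite{Fan}, which builds on \cite{C17,CC21,Franz22}. The space $(\Rr P^\infty,*)^K$ and the mod $2$ computation by a regular sequence go back to \cite{DJ91}; see also \cite{BP15}. Cochains twisted by sign characters are also used, for algorithmic purposes, in \cite{LLX}. Lemma \ref{lem:key} was suggested by the d\'ecalage functor of Berthelot and Ogus (see \cite[Sec.~6]{BMS18}) and by its exactness criterion in \cite{Bh18}, though we use no result about that functor. Our contribution is the passage through the tower in Section \ref{sec:proof} and its consequences.

\begin{nota}
Cohomology is integral unless other coefficients are shown, and $\beta:H^{*}(-;\Zz/2)\to H^{*+1}(-)$ is the Bockstein map. For an abelian group $H$, let $H[2]$ be the subgroup killed by $2$. Multiplication by $2$ gives a natural isomorphism $H/H[2]\cong 2H$.
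\end{nota}

\section{Main results}\label{sec:result}
We allow $K$ to have ghost vertices, and we orient faces by the increasing order of their vertices. Elements of $G$ are identified with subsets of $[m]$. A subset $\omega$ has an indicator vector $1_\omega=(\omega(1),\dots,\omega(m))\in\Zz^m$, a character $\chi_\omega(g)=(-1)^{|g\cap\omega|}$ of $G$, and a full subcomplex $K_\omega=\{\sigma\in K\mid\sigma\subset\omega\}$.

Fix a characteristic function $\Lambda$ over $K$, and write $M=M(K,\Lambda)$. Let $\lambda_1,\dots,\lambda_n$ be the rows of $\Lambda$ and $\row\Lambda$ their span. The character $\chi_\omega$ is trivial on $\ker\Lambda$ for $\omega\in\row\Lambda$. Independence of the columns indexed by a face means that
\begin{equation}\label{eq:nonsingular}
\text{for }\tau\subset\sigma\in K\text{ there is }\omega\in\row\Lambda\text{ with }\omega\cap\sigma=\tau.
\end{equation}

The \emph{Stanley--Reisner ring} $\Zz/2[K]$ is the quotient of $\Zz/2[x_1,\dots,x_m]$, with $\deg x_i=1$, by the monomials $x_\sigma=\prod_{i\in\sigma}x_i$ for $\sigma\notin K$. Its Krull dimension is $\dim K+1$. We call $K$ \emph{Cohen--Macaulay over $\Zz/2$} if this ring is Cohen--Macaulay. In that case every homogeneous system of parameters is a regular sequence \cite[Ch.~I]{S96}. Every simplicial sphere is Cohen--Macaulay over $\Zz/2$ \cite{Rei76}. Put $\theta_k=\sum_{i\in\lambda_k}x_i$.

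We need two cochain complexes with involution. The first is $C^*(D^1)$. It has basis $1,t$ in degree $0$ and $u=dt$ in degree $1$, and the involution fixes $1$ and sends $t\mapsto1-t$, $u\mapsto-u$. The second, $\Gamma$, has basis $\mu_k,\mu_k'$ in each degree $k\geq0$. The involution exchanges these two elements, and
\[d\mu_k=\mu_{k+1}'-(-1)^k\mu_{k+1},\qquad d\mu'_k=\mu_{k+1}-(-1)^k\mu'_{k+1}.\]
The \emph{support} of a tensor of multidegree $a=(a_1,\dots,a_m)$ is $\supp a=\{i\mid a_i>0\}$. Let $\RR_K$ and $\QQ_K$ be the quotients of $C^*(D^1)^{\otimes m}$ and $\Gamma^{\otimes m}$ by the tensors whose support is not in $K$. The group $G$ acts factorwise on both, and we set
\[\RR(K,\Lambda)=(\RR_K)^{\ker\Lambda},\qquad\QQ(K,\Lambda)=(\QQ_K)^{\ker\Lambda}.\]

For $\sigma\in K_\omega$, let $f_{\sigma,\omega}\in\RR_K$ and $h_{\sigma,\omega}\in\QQ_K$ be the tensors with the following $i$th factors:
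\[\begin{array}{c|ccc}
 & i\in\sigma & i\in\omega\setminus\sigma & i\notin\omega\\ \hline
f_{\sigma,\omega} & u & 1-2t & 1\\
h_{\sigma,\omega} & \mu_1-\mu_1' & \mu_0-\mu_0' & \mu_0+\mu_0'
\end{array}\]
Expanding $1-2t$ and $\mu_0-\mu_0'=(\mu_0+\mu_0')-2\mu_0'$ gives the sums by which these elements are defined in \cite{Fan}. The group $G$ acts on both through $\chi_\omega$. In each row, $d$ kills the first and third entries and takes the second to $-2$ times the first.

Let $(\w C^*(K_\omega),\delta)$ be the augmented simplicial cochain complex, with basis $\sigma^*$ dual to the faces, and let
\[\A(K,\Lambda)=\bigoplus_{\omega\in\row\Lambda}\big(\w C^{*-1}(K_\omega),2\delta\big).\]
By the preceding observations, sending $\sigma^*\in\w C^*(K_\omega)$ to $(-1)^{|\sigma|}f_{\sigma,\omega}$ and to $(-1)^{|\sigma|}h_{\sigma,\omega}$ defines cochain maps
\[\varphi:\A(K,\Lambda)\to\RR(K,\Lambda),\qquad\psi:\A(K,\Lambda)\to\QQ(K,\Lambda).\]
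We denote the induced maps in cohomology by $\Phi_\Lambda$ and $\Psi_\Lambda$. Lemma \ref{lem:model} will identify both targets with $H^*(M)$ in such a way that $\Phi_\Lambda=\Psi_\Lambda$.

\begin{thm}\label{thm:group}
Let $K$ be Cohen--Macaulay over $\Zz/2$ of dimension $n-1$, and let $\Lambda:(\Zz/2)^m\to(\Zz/2)^n$ be a characteristic function over $K$. Then $\Phi_\Lambda$ and $\Psi_\Lambda$ are surjective, and each induces a graded isomorphism
\[H^*(\A(K,\Lambda))/H^*(\A(K,\Lambda))[2]\cong H^*(M)/H^*(M)[2].\]
\end{thm}

For PL spheres this is \cite[Theorem 2.6]{Fan}. We keep the hypotheses of Theorem \ref{thm:group} for the rest of the paper. Put
\[\GG^i(K,\Lambda)=\bigoplus_{\omega\in\row\Lambda}\w H^{i-1}(K_\omega),\quad\text{where }\w H^{-1}(\{\emptyset\})=\Zz.\]

\begin{cor}\label{cor:group}
We have $2H^i(M)\cong\GG^i(K,\Lambda)$. Thus $H^i(M)$ is obtained from $\GG^i(K,\Lambda)$ by replacing each summand $\Zz/2^k$, $k\geq1$, with $\Zz/2^{k+1}$ and adding copies of $\Zz/2$. The number of added copies is determined by $\GG^*(K,\Lambda)$ and the $h$-vector of $K$.
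\end{cor}
\begin{proof}
Let $Z$ and $B$ be the cocycles and coboundaries of $\delta$ on $\A(K,\Lambda)$. Since $Z$ is torsion free,
\begin{equation}\label{eq:A}
H^*(\A(K,\Lambda))=Z/2B,\qquad H^*(\A(K,\Lambda))[2]=B/2B.
\end{equation}
The quotient is $Z/B=\GG^*(K,\Lambda)$, which proves the first two claims. By Lemma \ref{lem:mod 2} below, $H^i(M;\Zz/2)$ is the degree $i$ part of $\Zz/2[K]/(\theta_1,\dots,\theta_n)$, which has dimension $h_i$ \cite[Ch.~II]{S96}. Let $T_i$ be the number of cyclic summands of $2$-power order in $H^i(M)$. Then $T_0=0$, and $h_i=\operatorname{rank}\GG^i(K,\Lambda)+T_i+T_{i+1}$ by the universal coefficient theorem. These equations determine all $T_i$.
\end{proof}

For $\alpha\in\A(K,\Lambda)$, let $P_\alpha\in H^*(M;\Zz/2)$ be the class obtained by replacing each $\sigma^*$ with $x_\sigma$. The next statement extends \cite[Theorem 2.5 and Proposition 2.11]{Fan}.

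\begin{cor}\label{cor:kernel}
If $\delta\alpha=0$, then $\Psi_\Lambda[\alpha]$ reduces to $P_\alpha$ mod $2$. The image of $H^*(M)$ in $H^*(M;\Zz/2)$ is $I=\{P_\alpha\mid\delta\alpha=0\}$, and
\[H^*(M)\cong H^*(\A(K,\Lambda))/J,\qquad J=\{[\delta\alpha]\mid P_\alpha\in I\}.\]
\end{cor}
\begin{proof}
The first claim is part of \eqref{eq:bockstein} below, and the second follows because $\Psi_\Lambda$ is onto. By Theorem \ref{thm:group} and \eqref{eq:A}, every element of $\ker\Psi_\Lambda$ has the form $[\delta\alpha]$. By \eqref{eq:bockstein}, $\Psi_\Lambda[\delta\alpha]=\beta(P_\alpha)$, and $\ker\beta=I$.
\end{proof}

We turn to products. Let $\omega_1,\omega_2\in\row\Lambda$, and let $c_r=\sum_\sigma l_{r,\sigma}\sigma^*\in\w C^*(K_{\omega_r})$ be cocycles for $r=1,2$. Restrict them to $K_{\omega_1\setminus\omega_2}$ and $K_{\omega_2\setminus\omega_1}$, take the product cocycle on the join of these complexes, and restrict it to $K_{\omega_1+\omega_2}$. Call the result $c_1*c_2$. On basis elements, $\sigma^**\tau^*$ is dual to the face $\sigma\cup\tau$, oriented by juxtaposition, if $\sigma\cap\omega_2=\tau\cap\omega_1=\emptyset$ and $\sigma\cup\tau\in K$; otherwise it is zero. This induces a product $*$ on $\GG^*(K,\Lambda)$. Define also
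\[E(c_1,c_2)=\sum_{i\in\omega_1\cap\omega_2}x_iX_{1,i}X_{2,i}\in H^*(M;\Zz/2),\qquad X_{r,i}=\sum_\sigma l_{r,\sigma}x_{\sigma\setminus\{i\}},\]
where the last sum is over those $\sigma\in K_{\omega_r}$ for which $i$ is the least element of $\sigma\cap\omega_1\cap\omega_2$.

\begin{thm}\label{thm:ring}
In $H^*(M)$ we have
\[\Psi_\Lambda[c_1]\smile\Psi_\Lambda[c_2]=\Psi_\Lambda[c_1*c_2]+\beta(E(c_1,c_2)).\]
In particular, $H^*(M)/H^*(M)[2]\cong(\GG^*(K,\Lambda),*)$ as graded rings.
\end{thm}

Transported to $H^*(\A(K,\Lambda))/J$, this formula is the $\star$-product of \cite{Fan}. So Theorem \ref{thm:ring} extends \cite[Theorems 2.12 and 2.13]{Fan}, and together with Theorem \ref{thm:group} it proves \cite[Conjecture 2.14]{Fan}.

Section \ref{sec:model} interprets $\QQ_K$ as a cellular cochain complex and makes two direct computations with it. Theorem \ref{thm:group} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:ring} in Section \ref{sec:ring}.

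\section{A cellular model for $M(K,\Lambda)$}\label{sec:model}
Give $S^\infty$ the cell structure by hemispheres. It has two $k$-cells $\gamma_k,\gamma_k'$, exchanged by the antipodal map. Take $\gamma_0=-1$ and $\gamma_0'=1$, and choose orientations, compatible with the antipodal map, so that $\partial\gamma_k=\gamma_{k-1}'+(-1)^k\gamma_{k-1}$. Then $\Gamma=C^*(S^\infty)$, with $\mu_k,\mu_k'$ the dual basis. Hence $\QQ_K$ is the cellular cochain complex of
\[Y=(S^\infty,S^0)^K,\]
and in the same way $\RR_K=C^*(\Rr\ZZ_K)$. The advantage of $Y$ is that the whole group $G$ acts freely on it. For $0\leq k\leq n$, put
\[G_k=\ker\chi_{\lambda_1}\cap\dots\cap\ker\chi_{\lambda_k},\qquad Y_k=Y/G_k.\]
Then $G_0=G$ and $G_n=\ker\Lambda$. The rows of $\Lambda$ are independent, so $G_k$ has index $2$ in $G_{k-1}$. We obtain a tower of double covers
\[Y_n\to Y_{n-1}\to\dots\to Y_0=(\Rr P^\infty,*)^K.\]

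\begin{lem}\label{lem:model}
We have $\RR(K,\Lambda)=C^*(M)$ and $\QQ(K,\Lambda)=C^*(Y_n)$. There is a cellular homotopy equivalence $Y_n\to M$ whose cochain map carries $\varphi$ to $\psi$.
\end{lem}
\begin{proof}
The group $\ker\Lambda$ freely permutes the cells of $\Rr\ZZ_K$ and of $Y$, so the cochains of each quotient are the invariant cochains. The first coordinate $p:S^\infty\to D^1$ is cellular and equivariant. It is the identity on $S^0$ and both spaces are contractible, so it is a homotopy equivalence relative to $S^0$. Applied in each factor, it gives a $G$-map $Y\to\Rr\ZZ_K$ which is a homotopy equivalence. As $\ker\Lambda$ acts freely on both spaces, the map of quotients is a homotopy equivalence too. Finally, $p^*1=\mu_0+\mu_0'$, $p^*t=\mu_0'$ and $p^*u=d\mu_0'=\mu_1-\mu_1'$, so $f_{\sigma,\omega}$ pulls back to $h_{\sigma,\omega}$.
\end{proof}

From now on we identify $H^*(M)$ with $H^*(Y_n)$ and consider only $\Psi_\Lambda$.

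Let $\QQ_\omega\subset\QQ_K$ be the subcomplex on which $G$ acts through $\chi_\omega$. Put $e_k^\pm=\mu_k\pm\mu_k'$. For a multidegree $a$, let $e_{a,\omega}$ be the tensor whose $i$th factor is $e_{a_i}^-$ if $i\in\omega$ and $e_{a_i}^+$ otherwise. The $e_{a,\omega}$ with $\supp a\in K$ form a basis of $\QQ_\omega$, and $h_{\sigma,\omega}=e_{1_\sigma,\omega}$. The nonzero differentials of the $e_k^\pm$ are
\begin{equation}\label{eq:d}
de_k^+=2e_{k+1}^+\quad(k\text{ odd}),\qquad de_k^-=-2e_{k+1}^-\quad(k\text{ even}).
\end{equation}

\begin{lem}\label{lem:split}
There is a splitting of complexes $\QQ_\omega=\A_\omega\oplus\NN_\omega$, where $\A_\omega$ has basis $\{h_{\sigma,\omega}\mid\sigma\in K_\omega\}$ and $2H^*(\NN_\omega)=0$.
\end{lem}
\begin{proof}
Call $i$ an \emph{excess index} of $e_{a,\omega}$ if $a_i>\omega(i)$. By \eqref{eq:d}, $d$ preserves the set of excess indices. The basis elements with no excess index are the $h_{\sigma,\omega}$. Let $\NN_\omega$ be the span of the others.

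In an excess position, \eqref{eq:d} pairs off the basis elements:
\[e_1^+\to e_2^+,\ \ e_3^+\to e_4^+,\ \dots\qquad\text{or}\qquad e_2^-\to e_3^-,\ \ e_4^-\to e_5^-,\ \dots,\]
each arrow being multiplication by $\pm2$. We reverse these arrows in the least excess position $i$, setting
\begin{equation}\label{eq:s}
s(e_{a,\omega})=\begin{cases}
(-1)^{a_1+\dots+a_{i-1}+\omega(i)}\,e_{a-1_{\{i\}},\,\omega}&\text{if }a_i-\omega(i)\text{ is even},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
This changes neither the support nor the excess indices, so it is well defined on $\NN_\omega$. It anticommutes with the differentials of the other factors, and its anticommutator with the differential of the $i$th factor is $2$. Thus $ds+sd=2$ on $\NN_\omega$.
\end{proof}

The second computation is the standard one mod $2$ (cf.\ \cite[Theorem 5.12]{DJ91}), carried out at every stage of the tower. It is the only step in the proofs of Theorems \ref{thm:group} and \ref{thm:ring} that uses the Cohen--Macaulay hypothesis.

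\begin{lem}\label{lem:mod 2}
\begin{enumerate}[(a)]
\item The ring $\Zz/2[K]/(\theta_1,\dots,\theta_n)$ is spanned by the $x_\sigma$, $\sigma\in K$.
\item For $0\leq k\leq n$, we have $H^*(Y_k;\Zz/2)=\Zz/2[K]/(\theta_1,\dots,\theta_k)$. For any $\omega$, the monomial $x^a$ is represented in $C^*(Y_k;\Zz/2)=(\QQ_K\otimes\Zz/2)^{G_k}$ by the reduction of $e_{a,\omega}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose that $x^a$ has support $\sigma\in K$ and that $a_i\geq2$. By \eqref{eq:nonsingular}, choose $\omega\in\row\Lambda$ with $\omega\cap\sigma=\{i\}$. In the quotient ring, $x_i=\sum_{j\in\omega\setminus\sigma}x_j$. Substituting this for one factor $x_i$ writes $x^a$ as a sum of monomials with larger support. The process ends with square-free monomials.

(b) The subcomplex $Y_0\subset(\Rr P^\infty)^m$ consists of the cells whose multidegree is supported on a face. All mod $2$ cellular differentials vanish, and $x^a\in H^*((\Rr P^\infty)^m;\Zz/2)$ is dual to the cell of multidegree $a$. Restriction therefore gives $H^*(Y_0;\Zz/2)=\Zz/2[K]$. The cochain $x^a$ pulls back to the sum of the duals of the $2^m$ cells of $Y$ of multidegree $a$, which is $e_{a,\omega}$ mod $2$.

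By (a), $\theta_1,\dots,\theta_n$ is a system of parameters, hence a regular sequence. The double cover $Y_k\to Y_{k-1}$ is pulled back from $(S^\infty)^m/\ker\chi_{\lambda_k}\to(\Rr P^\infty)^m$, so its Stiefel--Whitney class is $\theta_k$. By induction, multiplication by $\theta_k$ is injective on $H^*(Y_{k-1};\Zz/2)$. The Gysin sequence then gives $H^*(Y_k;\Zz/2)=H^*(Y_{k-1};\Zz/2)/(\theta_k)$.
\end{proof}

Since $d\psi(\alpha)=2\psi(\delta\alpha)$, part (b) shows that for every $\alpha\in\A(K,\Lambda)$,
\begin{equation}\label{eq:bockstein}
[\psi(\alpha)\bmod2]=P_\alpha\qquad\text{and}\qquad\beta(P_\alpha)=\Psi_\Lambda[\delta\alpha].
\end{equation}

\section{The proof of Theorem \ref{thm:group}}\label{sec:proof}

\begin{lem}\label{lem:key}
Let $A$ be a subcomplex of a cochain complex $B$. Suppose that every $b\in B$ with $db\in2B$ lies in $A+dB$. Then $2H^*(A)\to2H^*(B)$ is an isomorphism.
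\end{lem}
\begin{proof}
Every cocycle of $B$ lies in $A+dB$, which gives surjectivity. If $a\in A$ is a cocycle and $2a=db$ with $b\in B$, then $b=a'+db'$ for some $a'\in A$ and $b'\in B$. Hence $2a=da'$, which gives injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
For $0\leq k\leq n$ and $\omega\in\row\Lambda$, put
\[\QQ_{k,\omega}=\{q\in\QQ_K\mid gq=\chi_\omega(g)q\text{ for all }g\in G_k\},\qquad\FF_k=\sum_{\omega\in\row\Lambda}\QQ_{k,\omega}.\]
Eigenspaces for distinct characters of $G_k$ are independent, so $\FF_k$ is the direct sum of the distinct complexes among the $\QQ_{k,\omega}$. We have
\[\bigoplus_{\omega\in\row\Lambda}\QQ_\omega=\FF_0\subset\FF_1\subset\dots\subset\FF_n=\QQ(K,\Lambda).\]
We check that Lemma \ref{lem:key} applies to each inclusion $\FF_{k-1}\subset\FF_k$.

First, $2\FF_k\subset\FF_{k-1}$. Indeed, choose $g\in G_{k-1}\setminus G_k$, so that $\chi_{\lambda_k}(g)=-1$. For $q\in\QQ_{k,\omega}$,
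\[2q=\big(q+\chi_\omega(g)gq\big)+\big(q-\chi_\omega(g)gq\big)\in\QQ_{k-1,\omega}+\QQ_{k-1,\omega+\lambda_k}.\]

Second, $G_k$ freely permutes the basis of $\QQ_K$ dual to the cells of $Y$. So $\QQ_{k,\omega}$ has a basis of signed orbit sums $\sum_{g\in G_k}\chi_\omega(g)gc$, one for each orbit. The signs disappear mod $2$, and therefore
\[\QQ_{k,\omega}/2\QQ_{k,\omega}=C^*(Y_k;\Zz/2).\]
By Lemma \ref{lem:mod 2}(b), the cohomology of this complex is spanned by the reductions of the elements $e_{a,\omega}\in\QQ_\omega\subset\FF_0$. Hence $H^*(\FF_k/2\FF_k)$ is spanned by reductions of elements of $\FF_0$. In other words, every $b\in\FF_k$ with $db\in2\FF_k$ lies in
\[\FF_0+2\FF_k+d\FF_k\subset\FF_{k-1}+d\FF_k,\]
as required.

The map $\psi$ identifies $\A(K,\Lambda)$ with $\bigoplus_{\omega\in\row\Lambda}\A_\omega\subset\FF_0$. Lemma \ref{lem:split} and $n$ applications of Lemma \ref{lem:key} now show that $\Psi_\Lambda$ restricts to an isomorphism
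\[2H^*(\A(K,\Lambda))\cong2H^*(\FF_0)\cong\dots\cong2H^*(\FF_n)=2H^*(M).\]
This is the isomorphism asserted in the theorem.

For surjectivity, it remains to show that the image of $\Psi_\Lambda$ contains $H^*(M)[2]$, which is the image of $\beta$. By Lemma \ref{lem:mod 2}, this group is generated by the classes $\beta(x_\sigma)$, $\sigma\in K$. By \eqref{eq:nonsingular}, $\sigma\in K_\omega$ for some $\omega\in\row\Lambda$. Regarding $\sigma^*$ as a cochain on $K_\omega$, we get $\beta(x_\sigma)=\Psi_\Lambda[\delta\sigma^*]$ from \eqref{eq:bockstein}.
\end{proof}

\section{The proof of Theorem \ref{thm:ring}}\label{sec:ring}
The complex $C_*(S^\infty)$ is the periodic resolution for $\Zz/2$. Its standard equivariant diagonal \cite[Sec.~XII.7]{CE56} is given by
\[\gamma_k\mapsto\sum_{i\text{ even}}\gamma_i\otimes\gamma_{k-i}+\sum_{i\text{ odd}}\gamma_i\otimes\gamma'_{k-i}.\]
Its $m$-fold tensor power restricts to a $G$-equivariant, augmentation-preserving chain map $C_*(Y)\to C_*(Y)\otimes C_*(Y)$. This map sends each cell $c$ into the chains of $\bar c\times\bar c$, and the closed cells $\bar c$ are discs. By the equivariant acyclic carrier theorem, the dual product on $\QQ(K,\Lambda)$ induces the cup product of $Y_n$. It is the product on $\QQ_K$ used in \cite{Fan}. In each factor it reads
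\begin{equation}\label{eq:product}
e_k^\varepsilon\, e_l^\eta=\eta^k\,e_{k+l}^{\varepsilon\eta}\qquad(\varepsilon,\eta=\pm1),
\end{equation}
and the factors are multiplied with the Koszul sign rule.

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Put $\omega=\omega_1+\omega_2$. For $\sigma\in K_{\omega_1}$ and $\tau\in K_{\omega_2}$, formula \eqref{eq:product} gives
\[h_{\sigma,\omega_1}h_{\tau,\omega_2}=\pm e_{1_\sigma+1_\tau,\,\omega},\]
which is zero if $\sigma\cup\tau\notin K$. Otherwise its set of excess indices is $(\sigma\cup\tau)\cap\omega_1\cap\omega_2$. This set is empty exactly when $\sigma\cap\omega_2=\tau\cap\omega_1=\emptyset$. In that case \eqref{eq:product} contributes no signs, and the Koszul sign is the sign of the permutation that sorts the juxtaposition of $\sigma$ and $\tau$. Hence
\[\psi(c_1)\psi(c_2)=\psi(c_1*c_2)+\nu,\]
where $\nu\in\NN_\omega$ is the sum of the terms with an excess index. By Lemma \ref{lem:split}, $\nu$ is a cocycle, and $2\nu=d(s\nu)$ with $s$ as in \eqref{eq:s}. Therefore $[\nu]=\beta[s\nu\bmod2]$.

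Consider the term of $\nu$ indexed by $(\sigma,\tau)$, and let $i$ be its least excess index. Since $\omega(i)=0$, the map $s$ kills this term unless $i\in\sigma\cap\tau$. If $i\in\sigma\cap\tau$, then by Lemma \ref{lem:mod 2}(b) its image represents $l_{1,\sigma}l_{2,\tau}\,x_ix_{\sigma\setminus\{i\}}x_{\tau\setminus\{i\}}$ mod $2$. These classes add up to $E(c_1,c_2)$, which proves the formula. The last assertion follows from Theorem \ref{thm:group} and \eqref{eq:A}, because $2\beta=0$.
\end{proof}

\end{document}
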